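\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\LA}{{\mathfrak a}}
\newcommand{\LG}{{\mathfrak g}}
\newcommand{\LK}{{\mathfrak k}}
\newcommand{\LL}{{\mathfrak l}}
\newcommand{\LN}{{\mathfrak n}}
\newcommand{\LP}{{\mathfrak p}}
\newcommand{\LQ}{{\mathfrak q}}
\newcommand{\LS}{{\mathfrak s}}
\newcommand{\Sh}{{\mathcal A}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ric}{\operatorname{ric}}
\newcommand{\inner}[2]{\langle #1 , #2 \rangle}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Parabolic subgroups and the Gauss equation]
{Parabolic subgroups, Einstein solvmanifolds and the Gauss equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

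\subjclass[2020]{Primary 53C30; Secondary 53C25, 53C35, 53C40}
\keywords{Parabolic subgroup, Einstein solvmanifold, symmetric space,
shape operator, Gauss equation}

\begin{abstract}
Tamaru attached a solvmanifold to each parabolic subalgebra of a real
semisimple Lie algebra, and proved that it inherits the Ricci curvature of
the ambient symmetric space, so that it is Einstein.
In this paper, we give a short proof of this theorem.
The shape operator of a normal vector $\xi$ is $\ad_\xi$.
It is therefore traceless, and its square cancels the Jacobi operator of
$\xi$ in the Gauss equation.
Minimality is obtained at the same time.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold on which a solvable Lie group acts transitively by
isometries is called a \textit{solvmanifold}.
Parabolic subalgebras of real semisimple Lie algebras are a rich source of
Einstein solvmanifolds.
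The solvable part $\LS_{\Lambda'} = \LA_{\Lambda'} + \LN_{\Lambda'}$ of the
Langlands decomposition defines a homogeneous submanifold $S_{\Lambda'}$ of
a symmetric space $M$ of noncompact type.
After work on special cases by Mori (\cite{Mori}) and by himself
(\cite{T08}), Tamaru (\cite[Theorem 5.3]{T11}) proved that the Ricci
curvature of $S_{\Lambda'}$ is always the restriction of that of $M$.
In particular, $S_{\Lambda'}$ is Einstein.

Tamaru's proof uses Wolter's formula to reduce the problem to the
nilradicals, and locates the mean curvature vector by means of the Weyl
group.
It then compares Alekseevskii's formulae for the Ricci curvatures of the two
nilradicals, whose difference consists of four sums of double brackets.
Recently Kerr and Payne (\cite{KP}) extended the result to a class of
pseudo-Riemannian solvmanifolds.
Their argument follows the same steps, and recovers Tamaru's theorem as a
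special case.

\medskip

The purpose of this paper is to prove the theorem, in full generality,
without any of these steps.
We apply the Gauss equation directly to $S_{\Lambda'} \subset M$.
The argument rests on two observations about a normal vector $\xi$ at the
origin.

Firstly, $\xi$ normalizes $\LS_{\Lambda'}$.
This forces its shape operator to be $\ad_\xi|_{\LS_{\Lambda'}}$.
The Jacobi operator of $\xi$ in a symmetric space is $-\ad_\xi^2$, and so it
cancels the square of the shape operator.

Secondly, $\xi$ is a sum of commutators of elements which normalize
$\LS_{\Lambda'}$.
Hence its shape operator has trace zero, and the only remaining correction
term in the Gauss equation vanishes too.

\medskip

The ingredients have the following precedents.
Dom\'{\i}nguez-V\'azquez, Sanmart\'{\i}n-L\'opez and Tamaru (\cite{DST})
used the Gauss equation, written with the shape and Jacobi operators, to
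study Ricci soliton hypersurfaces in $M$.
Shape operators of the form $\ad_\xi$ are familiar for horospheres and
related homogeneous hypersurfaces, where $\xi$ lies in the abelian part of
the Iwasawa decomposition (\cite{BT}, see also \cite[Section 4.2]{OST}).
The description of the normal space of $S_{\Lambda'}$ belongs to the theory
of the horospherical decomposition (see \cite[Section 3]{DV}).
Our contribution is the remark that the cancellation takes place in every
normal direction of $S_{\Lambda'}$, and that it yields Tamaru's theorem.
No result of these papers is assumed below; we use only textbook facts on
submanifolds, symmetric spaces and restricted roots.

\section{Preliminaries}

In this section, we fix notation and record the Gauss equation and three
standard formulae for symmetric spaces.
Our sign conventions are
$R(X,Y) = [\nabla_X, \nabla_Y] - \nabla_{[X,Y]}$ and
$\ric(v,v) = \tr (u \mapsto R(u,v)v)$.

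Let $S$ be a submanifold of a Riemannian manifold $M$, with second
fundamental form $h$.
The \textit{shape operator} of a normal vector $\xi$ is the symmetric
operator defined by $\inner{\Sh_\xi v}{w} = \inner{h(v,w)}{\xi}$.
For tangent vectors $v$ and $w$ of $S$, the Gauss equation reads
\[
\inner{R^S(v,w)w}{v}
= \inner{R^M(v,w)w}{v} + \inner{h(v,v)}{h(w,w)} - |h(v,w)|^2 .
\]
Summing over $w$ in an orthonormal basis of the tangent space, we get
\begin{equation}
\label{eq:gauss}
\begin{split}
\ric^S(v,v) = \ric^M(v,v)
& + \sum_{\xi} (\tr \Sh_\xi) \inner{\Sh_\xi v}{v} \\
& - \sum_{\xi} \inner{\Sh_\xi^2 v + R^M(v,\xi)\xi}{v} ,
\end{split}
\end{equation}
where $\xi$ runs through an orthonormal basis of the normal space.

\medskip

From now on, $\LG$ is a real semisimple Lie algebra with Killing form $B$,
Cartan involution $\sigma$ and Cartan decomposition $\LG = \LK + \LP$.
We write $X = X_{\LK} + X_{\LP}$ accordingly, and use the inner product
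$B_\sigma(X,Y) := -B(X, \sigma Y)$ on $\LG$.
Let $G$ be the adjoint group of $\LG$, and $K$ the connected subgroup with
Lie algebra $\LK$.
We equip the symmetric space $M := G/K$ with the invariant metric
$\inner{\,}{\,}$ which equals $2B$ on $T_oM = \LP$, where $o$ is the origin.
Each $X \in \LG$ generates a Killing field
$X^*_x := \frac{d}{dt}\big|_{t=0} \exp(tX).x$, and $X^*_o = X_{\LP}$.

\begin{Prop}
\label{prop:symm}
For $u,v,w \in \LP$ and $X \in \LG$, we have
\begin{enumerate}
\item $R^M(u,v)w = -[[u,v],w]$,
\item $\ric^M(v,v) = -(1/4) \inner{v}{v}$,
\item $\nabla_v X^* = [X_{\LK}, v]$.
\end{enumerate}
\end{Prop}

\begin{proof}
Formula (1) is \cite[Chapter IV, Theorem 4.2]{Hel}.
Since $\ad_v$ interchanges $\LK$ and $\LP$, its square has the same trace on
both.
Thus (1) gives $\ric^M(v,v) = -\tr(\ad_v^2|_{\LP}) = -(1/2) B(v,v)$, which
is (2).
If $X \in \LK$, then the flow of $X^*$ fixes $o$, and
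$\nabla_v X^* = \frac{d}{dt}\big|_{t=0} \Ad(\exp tX) v = [X,v]$.
If $X \in \LP$, then the geodesic symmetry at $o$ reverses both $X^*$ and
$T_oM$, so that $-\nabla_v X^* = \nabla_{-v}(-X^*) = \nabla_v X^*$ and
$\nabla_v X^* = 0$.
This proves (3).
\end{proof}

\section{Parabolic subalgebras and attached solvmanifolds}

In this section, we recall the solvmanifolds of \cite{T11} and their
embeddings into $M$.
For the structure theory we refer to \cite[Chapters VI and VII]{Knapp}.

Fix a maximal abelian subspace $\LA$ of $\LP$.
Let $\Delta$ be the restricted root system, $\Lambda$ a set of simple roots,
and $\Delta^+$ the set of positive roots.
The decomposition $\LG = \LG_0 + \sum_{\alpha \in \Delta} \LG_\alpha$ is
$B_\sigma$-orthogonal, with $\sigma \LG_\alpha = \LG_{-\alpha}$ and
$\LG_0 \cap \LP = \LA$.
Hence we have an orthogonal decomposition
\begin{equation}
\label{eq:p}
\LP = \LA + \sum_{\alpha \in \Delta^+} \LP_\alpha ,
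\qquad
\LP_\alpha := \{ X - \sigma X \mid X \in \LG_\alpha \} .
\end{equation}
Define $H_\alpha \in \LA$ by $B(H_\alpha, H) = \alpha(H)$ for $H \in \LA$.
The invariance of $B$ shows that $H_\alpha = [\sigma X, X]$ for every
$B_\sigma$-unit vector $X \in \LG_\alpha$.

For a proper subset $\Lambda'$ of $\Lambda$, let $\Delta'$ be the set of
roots in the span of $\Lambda'$, and put
\[
\LL_{\Lambda'} := \LG_0 + \sum_{\beta \in \Delta'} \LG_\beta ,
\qquad
\LA_{\Lambda'} := \bigcap_{\beta \in \Delta'} \ker \beta ,
\qquad
\LN_{\Lambda'} := \sum_{\alpha \in \Delta^+ \setminus \Delta'} \LG_\alpha .
\]
Up to conjugation, the proper parabolic subalgebras of $\LG$ are the
subalgebras $\LQ_{\Lambda'} := \LL_{\Lambda'} + \LN_{\Lambda'}$.
The solvable part of the Langlands decomposition of $\LQ_{\Lambda'}$ is
$\LS_{\Lambda'} := \LA_{\Lambda'} + \LN_{\Lambda'}$.
We have $[\LL_{\Lambda'}, \LA_{\Lambda'}] = 0$ by definition.
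We also have $[\LL_{\Lambda'}, \LN_{\Lambda'}] \subset \LN_{\Lambda'}$,
because adding an element of $\Delta'$ to a root does not change its
coefficients at $\Lambda \setminus \Lambda'$.
Thus
\begin{equation}
\label{eq:normalize}
[\LL_{\Lambda'}, \LS_{\Lambda'}] \subset \LS_{\Lambda'} .
\end{equation}

\begin{Def}[\cite{T11}]
The \textit{solvmanifold attached to} $\LQ_{\Lambda'}$ is the
simply-connected Lie group $S_{\Lambda'}$ with Lie algebra $\LS_{\Lambda'}$,
together with the left-invariant metric given by
\[
\inner{\,}{\,} := 2 B_\sigma |_{\LA_{\Lambda'} \times \LA_{\Lambda'}}
+ B_\sigma |_{\LN_{\Lambda'} \times \LN_{\Lambda'}} .
\]
Its Ricci curvature is denoted by $\ric^{\LS_{\Lambda'}}$.
\end{Def}

By the Iwasawa decomposition, $S_\emptyset$ is a subgroup of $G$, and
$x \mapsto x.o$ is an equivariant diffeomorphism from $S_\emptyset$ onto
$M$.
Its differential at the identity is $V \mapsto V_{\LP}$.
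For $V = H + X$ with $H \in \LA$ and $X \in \LN_\emptyset$, one has
$V_{\LP} = H + (X - \sigma X)/2$, and hence
\[
2B(V_{\LP}, V_{\LP}) = 2B_\sigma(H,H) + B_\sigma(X,X) = \inner{V}{V} .
\]
Therefore this diffeomorphism is an isometry
(cf.\ \cite[Proposition 4.4]{T11}).
It identifies the subgroup $S_{\Lambda'}$ of $S_\emptyset$ isometrically
with the orbit $S_{\Lambda'}.o \subset M$, whose tangent space at $o$ is
$\{ V_{\LP} \mid V \in \LS_{\Lambda'} \}$.

\section{Proof of the main theorem}

In this section, we determine the shape operators of $S_{\Lambda'}.o$ and
substitute them into (\ref{eq:gauss}).
Let $\nu \subset \LP$ be the normal space of this orbit at $o$.

\begin{Lem}
\label{lem:normal}
For every $\xi \in \nu$, the operator $\ad_\xi$ preserves $\LS_{\Lambda'}$,
and $\tr(\ad_\xi|_{\LS_{\Lambda'}}) = 0$.
\end{Lem}

\begin{proof}
The tangent space is
$\LA_{\Lambda'} + \sum_{\alpha \in \Delta^+ \setminus \Delta'} \LP_\alpha$.
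By (\ref{eq:p}), the normal space $\nu$ is spanned by the vectors $H_\beta$
and the subspaces $\LP_\beta$ with $\beta \in \Delta^+ \cap \Delta'$.
Since $H_\beta \in [\LG_{-\beta}, \LG_\beta]$ and
$\LG_{\pm\beta} = [\LA, \LG_{\pm\beta}]$, we get
$\nu \subset [\LL_{\Lambda'}, \LL_{\Lambda'}]$.
Now $\LL_{\Lambda'}$ acts on $\LS_{\Lambda'}$ by (\ref{eq:normalize}), and
commutators of operators have trace zero.
\end{proof}

\begin{Lem}
\label{lem:shape}
For every $\xi \in \nu$ and $V \in \LS_{\Lambda'}$, we have
$\Sh_\xi (V_{\LP}) = [\xi, V]_{\LP}$.
\end{Lem}

\begin{proof}
The Killing field $V^*$ is tangent to the orbit.
For a tangent vector $w$ at $o$, Proposition \ref{prop:symm} (3) and the
invariance of $B$ give
\[
\inner{\Sh_\xi (V_{\LP})}{w}
= \inner{\nabla_w V^*}{\xi}
= \inner{[V_{\LK}, w]}{\xi}
= \inner{[\xi, V_{\LK}]}{w} .
\]
Since $\xi \in \LP$, we have $[\xi, V_{\LK}] = [\xi, V]_{\LP}$.
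This vector is tangent to the orbit by Lemma \ref{lem:normal}, so it equals
$\Sh_\xi (V_{\LP})$.
\end{proof}

\begin{Thm}[Tamaru]
\label{thm:main}
For every real semisimple Lie algebra $\LG$ and every proper subset
$\Lambda'$ of $\Lambda$, we have
\[
\ric^{\LS_{\Lambda'}}
= \ric^{\LS_\emptyset} |_{\LS_{\Lambda'} \times \LS_{\Lambda'}}
= -(1/4) \inner{\,}{\,} .
\]
In particular, the solvmanifold attached to $\LQ_{\Lambda'}$ is Einstein.
\end{Thm}

\begin{proof}
Let $\xi \in \nu$.
By Lemma \ref{lem:shape}, the isomorphism $V \mapsto V_{\LP}$ carries
$\ad_\xi|_{\LS_{\Lambda'}}$ to $\Sh_\xi$.
Hence Lemma \ref{lem:normal} gives
\begin{equation}
\label{eq:trace}
\tr \Sh_\xi = 0 .
\end{equation}
Moreover, $\ad_\xi^2$ preserves both $\LK$ and $\LP$.
For $v = V_{\LP}$ with $V \in \LS_{\Lambda'}$, it follows from
Proposition \ref{prop:symm} (1) that
\[
\Sh_\xi^2 v = [\xi, [\xi, V]]_{\LP} = [\xi, [\xi, v]] = -R^M(v,\xi)\xi .
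\]
Thus both sums in (\ref{eq:gauss}) vanish, and the Ricci curvature of the
orbit at $o$ is the restriction of that of $M \cong S_\emptyset$.
Proposition \ref{prop:symm} (2) and homogeneity finish the proof.
\end{proof}

\section{Minimality}

In this section, we note that the results of \cite[Section 6]{T11} on the
extrinsic geometry come with no further calculation.

\begin{Prop}[Tamaru]
The submanifold $S_{\Lambda'}.o$ of $M$ is minimal.
It is not totally geodesic unless $\Lambda'$ is orthogonal to
$\Lambda \setminus \Lambda'$.
\end{Prop}

\begin{proof}
Minimality follows from (\ref{eq:trace}) and homogeneity.
Suppose that $\alpha(H_\beta) \neq 0$ for some
$\alpha \in \Lambda \setminus \Lambda'$ and $\beta \in \Lambda'$.
By Lemma \ref{lem:shape}, the shape operator of $H_\beta \in \nu$ acts on
$\LP_\alpha$ as the nonzero scalar $\alpha(H_\beta)$.
\end{proof}

\begin{thebibliography}{99}

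\bibitem{BT}
J.\ Berndt, H.\ Tamaru,
Homogeneous codimension one foliations on noncompact symmetric spaces.
\textit{J. Differential Geom.} \textbf{63} (2003), 1--40.

\bibitem{DV}
M.\ Dom\'{\i}nguez-V\'azquez,
Canonical extension of submanifolds and foliations in noncompact symmetric
spaces.
\textit{arXiv}:1411.1683.

\bibitem{DST}
M.\ Dom\'{\i}nguez-V\'azquez, V.\ Sanmart\'{\i}n-L\'opez, H.\ Tamaru,
Codimension one Ricci soliton subgroups of solvable Iwasawa groups.
\textit{J. Math. Pures Appl.} \textbf{152} (2021), 69--93.
\textit{arXiv}:2102.02236.

\bibitem{Hel}
S.\ Helgason,
\textit{Differential geometry, Lie groups, and symmetric spaces}.
Graduate Studies in Mathematics \textbf{34},
American Mathematical Society, Providence, RI, 2001.

\bibitem{KP}
M.\ M.\ Kerr, T.\ L.\ Payne,
Attached submanifolds beyond symmetric spaces.
Preprint (2026).
\textit{arXiv}:2601.13461.

\bibitem{Knapp}
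A.\ W.\ Knapp,
\textit{Lie groups beyond an introduction}.
Second edition, Progress in Mathematics \textbf{140},
Birkh\"auser, Boston, MA, 2002.

\bibitem{Mori}
K.\ Mori,
Einstein metrics on Boggino-Damek-Ricci type solvable Lie groups.
\textit{Osaka J. Math.} \textbf{39} (2002), 345--362.

\bibitem{OST}
T.\ Otero, I.\ Solonenko, H.\ Tamaru,
Cohomogeneity one actions on symmetric spaces of mixed type.
Preprint (2026).
\textit{arXiv}:2606.19323.

\bibitem{T08}
H.\ Tamaru,
Noncompact homogeneous Einstein manifolds attached to graded Lie algebras.
\textit{Math. Z.} \textbf{259} (2008), 171--186.

\bibitem{T11}
H.\ Tamaru,
Parabolic subgroups of semisimple Lie groups and Einstein solvmanifolds.
\textit{Math. Ann.} \textbf{351} (2011), 51--66.
\textit{arXiv}:0711.1022 (numbering refers to the 2007 preprint).

\end{thebibliography}

\end{document}
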